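\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\phi{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\newtheorem*{cord}{Corollary D}
\newtheorem*{thme}{Theorem E}

\begin{document}

\title[Maximal Fatou--Bieberbach domains]{Pseudoconvex domains containing a H\'enon basin and maximal Fatou--Bieberbach domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fatou--Bieberbach domains; H\'enon maps; pseudoconcave sets; positive currents; local maximum principle}
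\subjclass[2020]{32H02, 32T05, 32U40, 37F80.}

\begin{abstract}
We determine all pseudoconvex domains of $\bC^2$ which contain an attracting basin of a H\'enon map: they are the basin, the sublevel sets of the Green function, and $\bC^2$. It follows that for every $n\geq 2$ there is a Fatou--Bieberbach domain in $\bC^n$ which is contained in no other one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{Fatou--Bieberbach domain} is a proper subdomain of $\bC^n$ biholomorphic to $\bC^n$. Since the work of Rosay and Rudin \cite{RR}, most results on these domains have been results of flexibility. They can have smooth boundary \cite{Ste}, they can fail to be Runge \cite{Wo2}, and they can be dense \cite{Wo1}, even when they are basins of a single automorphism \cite{ABFP}.

It is natural to ask whether one can always be enlarged, or whether some Fatou--Bieberbach domain is \emph{maximal} for inclusion. Zorn's lemma does not decide this, since an increasing union of such domains may be the whole space. To our knowledge no maximal example was known.

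The classical examples are the attracting basins of \emph{H\'enon maps}. By a H\'enon map we mean a finite composition $f$ of automorphisms of $\bC^2$ of the form
\[
(x,y)\mapsto (p(x)-ay,\,x),\qquad a\neq 0,\quad p \text{ a polynomial of degree}\geq 2 .
\]
Let $d$ be the degree of $f$, let $K^\pm$ be the set of points with bounded orbit under $f^{\pm1}$, and let $J^\pm=\partial K^\pm$. The Green functions are
\[
G^\pm=\lim_{n\to\infty} d^{-n}\log^+\|f^{\pm n}\|,
\]
and $T^+=dd^cG^+$ is a closed positive current with support $J^+$. We call $f$ \emph{dissipative} if its constant Jacobian has modulus less than $1$.

For these maps there are rigidity results. Bedford and Smillie \cite{BS2} proved that a basin has boundary $J^+$ and meets every algebraic curve. Forn{\ae}ss and Sibony \cite{FS} proved that the multiples of $T^+$ are the only closed positive currents supported in $K^+$. This was later strengthened as follows \cite{DS}.

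\begin{theorem}[Dinh--Sibony]\label{ds}
Let $f$ be a H\'enon map. Every positive $dd^c$-closed $(1,1)$-current on $\bP^2$ supported in the closure of $K^+$ is a multiple of $T^+$.
\end{theorem}

In this paper we prove rigidity statements for pseudoconvex domains. Their complements are subject to no growth condition, need not contain any analytic disc, and need not lie in $K^+$. A domain is always connected. We begin with neighbourhoods of the Julia set.

\begin{thma}
Let $f$ be a H\'enon map. If a pseudoconvex domain $W\subset\bC^2$ contains $J^+$, then $W=\{G^+<c\}$ for some $0<c\leq+\infty$.
\end{thma}

Our main result replaces $J^+$ by a single Fatou component. The difficulty is that the complement of $W$ may then touch $J^+$.

\begin{thmb}
Let $f$ be a dissipative H\'enon map, and let $\Omega$ be a periodic component of the interior of $K^+$ which meets $J^-$. This holds for the basin of any attracting fixed point of a H\'enon map. The pseudoconvex domains of $\bC^2$ containing $\Omega$ are exactly
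\[
\Omega,\qquad \{G^+<c\}\quad (0<c<+\infty),\qquad \bC^2 .
\]
\end{thmb}

Thus a pseudoconvex domain containing one basin and one more point contains all of $K^+$, and in particular every other basin. The intermediate domains are Forn{\ae}ss' Short $\bC^2$'s \cite{For}. Since they carry a nonconstant bounded plurisubharmonic function, we obtain the answer to the question above.

\begin{corc}
Let $\Omega$ be the basin of an attracting fixed point of a H\'enon map and let $n\geq2$. Then $\Omega\times\bC^{n-2}$ is a maximal Fatou--Bieberbach domain of $\bC^n$. More precisely, every pseudoconvex domain $W$ with $\Omega\times\bC^{n-2}\subsetneq W\subsetneq\bC^n$ carries a nonconstant bounded plurisubharmonic function.
\end{corc}

No Runge condition is imposed on the larger domain. Theorem B also gives an overconvergence phenomenon.

\begin{cord}
Let $f$ and $\Omega$ be as in Theorem B, let $B$ be an open ball meeting $\partial\Omega$, and put $c=\sup_BG^+>0$. A sequence of entire functions which converges locally uniformly on $\Omega\cup B$ converges locally uniformly on $\{G^+<c\}$.
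\end{cord}

In connection with Michael's problem on Fr\'echet algebras, Dixon and Esterle \cite{DE} asked whether the Fatou--Bieberbach phenomenon can produce entire maps $F_n:\bC^2\to\bC^2$ with $\bigcap_nF_1\circ\dots\circ F_n(\bC^2)=\emptyset$. We do not settle this question. We show only that the classical maps cannot be used infinitely often in such a sequence, whatever is inserted between them.

\begin{thme}
Let $F_n:\bC^{p_{n+1}}\to\bC^{p_n}$, $n\geq1$, be entire maps. Suppose that for infinitely many $n$ we have $p_n=2$ and the image of $F_n$ lies in the set $K^+$ of some H\'enon map, which may depend on $n$. Then there are points $z_n\in\bC^{p_n}$ with $F_n(z_{n+1})=z_n$ for all $n$.
\end{thme}

Let us describe the proofs. The complement $E$ of a pseudoconvex domain of $\bC^2$ satisfies a local maximum principle. In Section 2 we recall this fact, and we show that a nonempty closed subset of $K^+$ satisfying this principle carries a positive $dd^c$-closed current, hence contains $J^+$.

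Section 3 contains the main point. Although $G^+$ is plurisubharmonic, we prove that on the complement of $\Omega$ its opposite is a locally uniform limit of plurisubharmonic functions. This comes from a curve in $\Omega$ which is proper over a large disc. It allows us to pass from $E$ to $E\cap K^+$ without losing the maximum principle. Theorems A and B are proved in Section 4 and the remaining statements in Section 5. Section 6 discusses the hypotheses.

Two questions are left open by our arguments.

\begin{question}
Does Theorem B extend to pseudoconvex Riemann domains? In particular, does every holomorphic function on $\Omega\cup B$, with $B$ as in Corollary D, extend to a neighbourhood of $K^+$?
\end{question}

\begin{question}
Is every Fatou--Bieberbach domain contained in a maximal one?
\end{question}

\section{Pseudoconcave sets and positive currents}

\subsection{H\'enon maps}
We write $G=G^+$ and abbreviate plurisubharmonic to psh. We use the following standard facts, for which we refer to \cite{FM,BS1,BS2,HO,DS}.

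\begin{itemize}
\item[(H1)] The functions $G^\pm$ are continuous, psh and nonnegative. They vanish exactly on $K^\pm$, are pluriharmonic elsewhere, and satisfy $G^\pm\circ f^{\pm1}=d\,G^\pm$.

\item[(H2)] There is $R_0>0$ such that, for every $R\geq R_0$, the set
\[
N_R=\{|y|\leq\max(|x|,R)\}
\]
is mapped into itself by $f$. So is $V^+=\{|x|\geq\max(|y|,R_0)\}$. On $V^+$ we have $G=\log|\beta|$, where $\beta$ is holomorphic, $\beta\circ f=\beta^d$, and $\beta/x$ tends uniformly to a constant $\lambda\neq0$ as $|x|\to\infty$. Along the forward orbit of a point outside $K^+$ we have $|x|\to\infty$ and $y/x\to0$.

\item[(H3)] The closure of $K^+$ in $\bP^2$ is $K^+\cup\{I\}$, where $I$ is the point at infinity of the $y$-axis. The function $G^--\log^+|y|$ is bounded on $K^+$.

\item[(H4)] There are periodic saddle points. The stable and unstable manifolds of any of them are injectively immersed copies of $\bC$, dense in $J^+$ and $J^-$ respectively.
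\end{itemize}

\subsection{The local maximum property}
We agree that the maximum over the empty set is $-\infty$.

\begin{definition}
A closed set $E\subset\bC^2$ has the \emph{local maximum property} if
\[
\max_{E\cap L}\phi=\max_{E\cap\partial L}\phi
\]
for every compact $L\subset\bC^2$ and every continuous psh function $\phi$ on a neighbourhood of $E\cap L$.
\end{definition}

The next two lemmas belong to the classical theory of pseudoconcave sets (see S{\l}odkowski \cite{Slo}). We include proofs of the forms we need.

\begin{lemma}\label{lmp}
The complement $E$ of a pseudoconvex open set $W\subset\bC^2$ has the local maximum property.
\end{lemma}

\begin{proof}
Suppose that the property fails for $L$ and $\phi$. After regularizing $\phi$ and adding a small multiple of $\|z\|^2$, we may assume that $\phi$ is smooth and strictly psh. Its maximum on $E\cap L$ is attained at an interior point $a$ of $L$. By Taylor's formula there are a closed ball $B\subset L$ centred at $a$, a constant $\kappa>0$ and a holomorphic polynomial $h$ with $h(a)=0$ such that
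\[
\phi(z)\geq\phi(a)+\Re h(z)+\kappa\|z-a\|^2\quad\text{on }B.
\]
Hence $\Re h\leq-\kappa\|z-a\|^2$ on $E\cap B$. If $h\equiv0$, then $E\cap B=\{a\}$, and we replace $h$ by a nonconstant affine function vanishing at $a$.

In both cases the curves $\{h=t\}\cap B$, $t>0$, lie in $W$, and their boundaries lie in the compact subset $\{\Re h\geq0\}\cap\partial B$ of $W$. The function $-\log\dist(\cdot,E)$ is psh on $W$. By the maximum principle, these curves stay at a distance from $E$ bounded below independently of $t$. But $h$ is an open map, so they contain points tending to $a$ as $t\to0$. This is a contradiction.
\end{proof}

We say that a continuous function $\chi$ on a closed set $E$ is \emph{approximately psh} if, on every compact $L\subset E$, it is a uniform limit of continuous psh functions defined on neighbourhoods of $L$.

\begin{lemma}\label{maxset}
Let $E$ have the local maximum property and let $\chi\leq0$ be approximately psh on $E$. Then $E'=E\cap\{\chi=0\}$ has the local maximum property.
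\end{lemma}

\begin{proof}
Let $L$ be a compact set meeting $E'$, and let $\phi$ be continuous and psh near $E'\cap L$. Choose a compact neighbourhood $U$ of $E'\cap L$ inside the domain of $\phi$, and put $L'=L\cap U$. Then $E'\cap L'=E'\cap L$ and $E'\cap\partial L'\subset\partial L$. Approximating $\chi$ on $E\cap L'$, we get for every $A>0$
\[
\max_{E'\cap L}\phi\leq\max_{E\cap L'}(\phi+A\chi)=\max_{E\cap\partial L'}(\phi+A\chi).
\]
By compactness, the last term decreases to $\max_{E'\cap\partial L'}\phi$ as $A\to+\infty$.
\end{proof}

\subsection{Subsets of $K^+$}
We now attach a current to a set with the local maximum property. The duality argument is that of Sullivan \cite{Sul} and Harvey--Lawson \cite{HL}; see also Sibony \cite{Sib} for its use with local maximum sets.

\begin{proposition}\label{inK}
Let $f$ be a H\'enon map. A nonempty closed set $E\subset K^+$ with the local maximum property contains $J^+$.
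\end{proposition}

\begin{proof}
By (H3), $X=E\cup\{I\}$ is compact in $\bP^2$. By Theorem \ref{ds}, it suffices to show that $X$ supports a nonzero positive $dd^c$-closed $(1,1)$-current.

Suppose that it does not. The positive $(1,1)$-currents of mass one supported in $X$ form a compact convex set $\mathcal C$, disjoint from the closed subspace of real $dd^c$-closed currents. By the Hahn--Banach theorem, some smooth real $(1,1)$-form vanishes on this subspace and is at least $1$ on $\mathcal C$. Such a form is a limit of forms $dd^c\phi$ with $\phi$ smooth and real. So there is a smooth function $\phi$ on $\bP^2$ with $\langle S,dd^c\phi\rangle>0$ for all $S\in\mathcal C$. Taking for $S$ the currents supported at one point, we see that $\phi$ is strictly psh near $X$.

Let $w$ be local coordinates centred at $I$, and let $\theta$ be a cut-off function in this chart, equal to $1$ near $I$. For small $\varepsilon>0$, the function $\phi+\varepsilon\theta\log\|w\|$ is still psh near $X$. It is finite and continuous near $E$, and tends to $-\infty$ at $I$. This contradicts the local maximum property when $L$ is a large ball.
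\end{proof}

\section{The Green function outside a Fatou component}

Throughout this section $f$ and $\Omega$ are as in Theorem B. Our aim is the following.

\begin{proposition}\label{key}
The function $-G$ is approximately psh on $\bC^2\setminus\Omega$.
\end{proposition}

Dissipativity enters through the following result \cite[\S7]{BS6}, which says that dissipative maps are stably disconnected.

\begin{theorem}[Bedford--Smillie]\label{bs}
Let $f$ be a dissipative H\'enon map. There is a periodic saddle point $q$ such that the closed subset $W^s(q)\cap K^-$ of $W^s(q)\simeq\bC$ has a compact connected component.
\end{theorem}

Passing to an iterate changes neither $G^\pm$ nor $K^\pm$. We may therefore assume that $f(q)=q$ and $f(\Omega)=\Omega$.

\subsection{Vertical curves}

\begin{lemma}\label{vertical}
For every $r>0$ there are an integer $k\geq1$ and a function
\[
P(x,y)=x^k+c_1(y)x^{k-1}+\dots+c_k(y),
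\]
with coefficients holomorphic for $|y|<r$, all of whose zeros lie in $\Omega$.
\end{lemma}

\begin{proof}
A compact component of a closed subset of $\bC$ has a bounded open neighbourhood whose boundary misses that subset. So Theorem \ref{bs} gives an open set $D\Subset W^s(q)$ which meets $K^-$ and whose boundary does not. Choose $\eta>0$ such that $G^->3\eta$ on $\partial D$.

Since $\Omega$ is open and meets $J^-$, it meets $W^u(q)$ by (H4). Let $\Delta\subset\Omega$ be a small holomorphic disc cutting $W^u(q)$ transversally. By the inclination lemma \cite{PM} applied to $f^{-1}$, the curves $f^{-n}(\Delta)\subset\Omega$ contain embedded discs converging in the $C^1$ topology to any given closed disc of $W^s(q)$. We apply this to a disc containing $\overline D$ in its interior. As $G^-$ is continuous, we obtain a relatively compact open subset $D'$ of a smooth complex curve in $\Omega$, and a point $b\in D'$, such that
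\[
G^-(b)<\eta,\qquad G^->3\eta\ \text{ on }\partial D'.
\]

The closure of $f^{-n}(D')$ lies in $\Omega\subset K^+$. By (H1) and (H3), there is a constant $C$ independent of $n$ such that
\begin{align*}
\log^+|y|&\leq\eta d^n+C&&\text{at }f^{-n}(b),\\
\log^+|y|&\geq3\eta d^n-C&&\text{on }f^{-n}(\partial D').
\end{align*}
Put $\rho=\exp(2\eta d^n)$ with $n$ large. Then $\rho>r$, the Riemann surface $\Sigma=f^{-n}(D')\cap\{|y|<\rho\}$ is nonempty, and $y:\Sigma\to\{|y|<\rho\}$ is proper. Since $\Sigma$ has no compact component, this map is a branched covering of some degree $k\geq1$. We take
\[
P(x,y)=\prod_{(x',y)\in\Sigma}(x-x'),
\]
where points are counted with multiplicity.
\end{proof}

\subsection{A barrier}

\begin{lemma}\label{barrier}
For all large $R$ there is a continuous psh function $v$ on a neighbourhood of $N_R\setminus\Omega$ such that $v+\frac12G$ is bounded on $N_R\setminus\Omega$.
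\end{lemma}

\begin{proof}
By (H3), for all large $R\geq R_0$ we have
\[
K^+\cap\{|y|\leq4R\}\subset\{|x|\leq R/4\}.
\]
Let $P$ be given by Lemma \ref{vertical} with $r=4R$, and let $Z\subset\Omega$ be its zero set. The roots of $P(\cdot,y)$ have modulus at most $R/4$, so
\[
|x|-R/4\leq|P|^{1/k}\leq|x|+R/4\qquad\text{for }|y|<4R .
\]
Consider the functions
\[
v_1=-\frac1k\log|P|,\qquad v_2=-\frac12\log(2R|x|),
\]
which are pluriharmonic where they are finite. We have $v_1>v_2$ when $|x|=R$, because $5/4<\sqrt2$. We have $v_1<v_2$ when $|x|=3R$, because $11/4>\sqrt6$. Therefore
\[
v=\begin{cases}
v_1&\text{if }|x|\leq R,\\
\max(v_1,v_2)&\text{if }R\leq|x|\leq3R,\\
v_2&\text{if }|x|\geq3R
\end{cases}
\]
is continuous and psh on the open set $(\{|y|<4R\}\setminus Z)\cup\{|x|>3R\}$, which contains $N_R\setminus\Omega$.

The part of $N_R\setminus\Omega$ where $|x|\leq3R$ is compact, so $v+\frac12G$ is bounded there. The remaining part lies in $V^+$, where $G-\log|x|$ is bounded by (H2).
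\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $L\subset\bC^2\setminus\Omega$ be compact. Choose $R$ so large that $L\subset N_R$ and Lemma \ref{barrier} applies. Since $f(N_R)\subset N_R$ and $f(\Omega)=\Omega$, we have $f^n(L)\subset N_R\setminus\Omega$ for all $n\geq0$. So $2d^{-n}v\circ f^n$ is continuous and psh near $L$. By (H1), on $L$ we have
\[
\bigl|2d^{-n}v\circ f^n+G\bigr|=2d^{-n}\bigl|(v+\tfrac12G)\circ f^n\bigr|\leq Cd^{-n},
\]
with $C$ independent of $n$.
\end{proof}

\section{Pseudoconvex domains and H\'enon maps}

\subsection{The case of the Julia set}
Here $f$ is any H\'enon map. We need the following result of Hubbard and Oberste-Vorth \cite{HO}. We recall the argument, which applies to compositions as well.

\begin{lemma}\label{dense}
The form $\partial G$ has no zero on $\{G>0\}$. Each leaf of the foliation which it defines is dense in the level set of $G$ containing it.
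\end{lemma}

\begin{proof}
Let $|\zeta|$ be large and $|y|<|\zeta/\lambda|/4$. By (H2) and Rouch\'e's theorem, the equation $\beta(x,y)=\zeta$ has exactly one solution with $|x-\zeta/\lambda|<|\zeta/\lambda|/2$, and this solution is simple. These solutions form a connected graph $\Gamma_\zeta$ on which $\partial G\neq0$, and $\Gamma_\zeta$ lies in a leaf. If $G(a)>0$, then by (H2) we have $f^n(a)\in\Gamma_{\beta(f^n(a))}$ for all large $n$. As $G\circ f=d\,G$, it follows that $\partial G(a)\neq0$, and the foliation is invariant under $f$.

Now let $G(a)=G(b)>0$, and choose $n$ such that $f^n(a)$ and $f^n(b)$ are interior to $V^+$. The map $\beta\circ f^n$ is open near $a$. So there are points $a'$ arbitrarily close to $a$ for which $\beta(f^n(a'))/\beta(f^n(b))$ is a root of unity whose order divides a power of $d$. For such a point and for large $m$, the function $\beta$ takes the same value $\zeta$ at $f^m(a')$ and $f^m(b)$, and both points lie on $\Gamma_\zeta$. Hence $a'$ is on the leaf of $b$.
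\end{proof}

\begin{proposition}\label{outK}
Let $E$ be a nonempty closed set with the local maximum property, disjoint from $K^+$. Then $c=\inf_EG$ is positive and $E$ contains $\{G=c\}$.
\end{proposition}

\begin{proof}
For $y\in\bC$ put
\[
m(y)=\max\{-G(x,y):(x,y)\in E\}.
\]
By (H2), $G(x,y)\to+\infty$ as $|x|\to\infty$, locally uniformly in $y$. So the maximum is attained when the fibre is nonempty, and $m$ is upper semicontinuous.

Let $D\subset\bC$ be a disc and let $g$ be a polynomial with $m\leq\Re g$ on $\partial D$. The function $-G-\Re g(y)$ is pluriharmonic near $E$. We apply the local maximum property on $\{|x|\leq A\}\times\overline D$ and let $A\to+\infty$. This gives $m\leq\Re g$ on $D$. Thus $m$ is subharmonic on $\bC$. It is negative and not identically $-\infty$, so it is a constant, equal to $-c$. In particular $c>0$ and the set $E'=E\cap\{G=c\}$ is nonempty. By Lemma \ref{maxset} with $\chi=c-G$, it has the local maximum property.

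By Lemma \ref{dense}, it remains to show that the closed set $E'$ is a union of leaves. Near a point of $E'$, take holomorphic coordinates $(\zeta,\xi)$ centred at this point, defined near $\{|\zeta|\leq r,\,|\xi|\leq r\}$, in which $G=c+\Re\zeta$. On $E'$ we have $\Re(\zeta^2)=-|\zeta|^2$. Suppose that $(0,\xi_1)\notin E'$ for some $\xi_1$ with $|\xi_1|<r/3$. Choose $0<r'\leq r$ such that $E'$ misses $\{|\zeta|\leq r',\,\xi=\xi_1\}$, and set
\[
L=\{|\zeta|\leq r',\,|\xi|\leq r\},\qquad\phi=-\log|\xi-\xi_1|+A\Re(\zeta^2),\quad A>0.
\]
Then $\phi$ is pluriharmonic near $E'\cap L$, and $\phi(0,0)>-\log(r/3)$. At the points of $E'\cap L$ with $|\xi|=r$ we have $\phi\leq-\log(2r/3)$. If $A$ is large, the same bound holds at the points with $|\zeta|=r'$. This contradicts the local maximum property. So $E'$ meets each leaf in an open and closed subset of that leaf.
\end{proof}

\begin{proof}[Proof of Theorem A]
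We may assume that $E=\bC^2\setminus W$ is nonempty. It has the local maximum property by Lemma \ref{lmp}. Since $E$ misses $\partial K^+$, the function equal to $0$ on $K^+$ and to $-1$ elsewhere is locally constant near $E$. By Lemma \ref{maxset}, $E\cap K^+$ has the local maximum property. It does not contain $J^+$, so it is empty by Proposition \ref{inK}.

Proposition \ref{outK} now gives $c>0$ such that $W$ contains $\{G<c\}$ and misses $\{G=c\}$. As $W$ is connected, $W=\{G<c\}$.
\end{proof}

\subsection{The case of a Fatou component}

\begin{proof}[Proof of Theorem B]
Let $W\supset\Omega$ be a pseudoconvex domain and $E=\bC^2\setminus W$. By Lemma \ref{lmp}, $E$ has the local maximum property. By Proposition \ref{key}, $-G$ is approximately psh on $E$. Lemma \ref{maxset} then shows that
\[
E\cap K^+=E\cap\{-G=0\}
\]
has the local maximum property.

If this set is nonempty, it contains $J^+$ by Proposition \ref{inK}. Then $W$ misses $\partial\Omega\subset J^+$, and $W=\Omega$ by connectedness. If it is empty, then $W\supset J^+$ and Theorem A applies.

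Conversely, $\Omega$ is pseudoconvex, being a component of the interior of the intersection of the pseudoconvex open sets $\{G<c\}$, $c>0$. These sets are connected. Indeed, the component of $\{G<c\}$ containing $\Omega$ also contains $\partial\Omega$, so by the above it equals $\{G<c'\}$ for some $c'$. Its boundary lies in $\{G=c\}$, hence $c'=c$.

Finally, let $\Omega$ be the basin of an attracting fixed point $o$ of a H\'enon map $f$. It is an invariant component of the interior of $K^+$ \cite{BS2}, and it is biholomorphic to $\bC^2$ \cite{RR}. The Jacobian of $f$ is the product of the eigenvalues at $o$, so $f$ is dissipative. We have $o\in K^-$. If $o$ were interior to $K^-$, then by invariance $\Omega$ would lie in the bounded set $K^+\cap K^-$, contrary to Liouville's theorem. So $o\in\Omega\cap J^-$, and the hypotheses are satisfied.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary C]
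Let $W$ be a pseudoconvex domain with $\Omega\times\bC^{n-2}\subsetneq W\subsetneq\bC^n$. For a nonzero vector $e\in\{0\}\times\bC^{n-2}$, let $\delta_e(z)$ be the supremum of the radii $r$ such that $z+te\in W$ for $|t|<r$. The function $-\log\delta_e$ is psh on $W$ or identically $-\infty$. It equals $-\infty$ on the open set $\Omega\times\bC^{n-2}$, hence everywhere. So $W=W'\times\bC^{n-2}$, where $W'$ is a pseudoconvex domain with $\Omega\subsetneq W'\subsetneq\bC^2$.

By Theorem B, $W'=\{G<c\}$ with $0<c<+\infty$, and $G$ defines a nonconstant bounded psh function on $W$. A domain biholomorphic to $\bC^n$ is pseudoconvex and has no such function. This proves the maximality.
\end{proof}

\begin{proof}[Proof of Corollary D]
Exhaust the domain $\Omega\cup B$ by compact sets $L_j$, each contained in the interior of the next. The interiors of the polynomial hulls $\widehat L_j$ are pseudoconvex, and so is their increasing union. Let $W$ be the component of this union which contains $\Omega\cup B$. By Theorem B, $W=\{G<c'\}$ with $c'\leq+\infty$, and $c'\geq c$ since $B\subset W$. Thus every compact subset of $\{G<c\}$ lies in some $\widehat L_j$. A sequence of entire functions which is uniformly Cauchy on $L_j$ is uniformly Cauchy on $\widehat L_j$.
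\end{proof}

For Theorem E we use the following known consequence of the rigidity of $K^+$. It is usually obtained from an Ahlfors current (see \cite{DS}).

\begin{lemma}\label{entire}
Let $f$ be a H\'enon map and let $\gamma:\bC\to K^+$ be holomorphic and nonconstant. Then $\overline{\gamma(\bC)}\supset J^+$.
\end{lemma}

\begin{proof}
By Proposition \ref{inK}, it suffices to check the local maximum property for $E=\overline{\gamma(\bC)}$. Let $L$ and $\phi$ be as in the definition, and let $D$ be the preimage under $\gamma$ of the interior of $L$. We may assume that $D$ is nonempty, and $D\neq\bC$ by Liouville's theorem. The function $\phi\circ\gamma$ is subharmonic and bounded on $D$, and $\gamma$ maps the finite boundary points of $D$ into $E\cap\partial L$. By the Phragm\'en--Lindel\"of principle, $\phi\circ\gamma\leq\max_{E\cap\partial L}\phi$ on $D$. We conclude by continuity.
\end{proof}

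\begin{proof}[Proof of Theorem E]
Composing consecutive maps, we reduce to a sequence of entire maps $g_j:\bC^2\to\bC^2$ with $g_j(\bC^2)\subset K_j^+$, where $K_j^+$ and $J_j^+$ are attached to some H\'enon map. If infinitely many $g_j$ are constant, we put $z_j=g_j\circ\dots\circ g_k(0)$ for any $k\geq j$ such that $g_k$ is constant. This does not depend on $k$ and solves the problem. Otherwise we may discard finitely many maps and assume that none is constant.

The set $J^+_{j+1}$ supports a nonzero closed positive current with continuous potential, so it lies in no proper analytic subset. Hence $g_j$ is not constant on it. By (H4), $g_j$ is not constant on a stable manifold contained in $J^+_{j+1}$. Lemma \ref{entire} gives
\[
J_j^+\subset\overline{g_j(J_{j+1}^+)}.
\]
Write $g_{i,j}=g_i\circ\dots\circ g_{j-1}$ for $i<j$, and let $g_{j,j}$ be the identity. Starting from any $a_1\in J_1^+$, choose inductively $a_{j+1}\in J^+_{j+1}$ with $g_j(a_{j+1})$ so close to $a_j$ that
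\[
\|g_{i,j+1}(a_{j+1})-g_{i,j}(a_j)\|<2^{-j}\qquad\text{for all }i\leq j .
\]
The limits $z_i=\lim_jg_{i,j}(a_j)$ exist and satisfy $g_i(z_{i+1})=z_i$.
\end{proof}

\section{Examples}

We first make Corollary C explicit.

\begin{example}
Let $f(x,y)=(x^2-ay,x)$ with $0<|a|<1$. The eigenvalues at the fixed point $0$ are the square roots of $-a$. Therefore
\[
\Omega=\{z\in\bC^2:f^n(z)\to0\}
\]
is a maximal Fatou--Bieberbach domain. If $\Phi:\bC^2\to\Omega$ is a biholomorphism, then $\Phi(\Omega)\subsetneq\Omega$ is a Fatou--Bieberbach domain which is not maximal.
\end{example}

Pseudoconvexity cannot be dropped from the second assertion of Corollary C.

\begin{example}
Let $\Omega$ be a basin of a H\'enon map and let $B$ be a closed ball disjoint from $K^+$. Then $\Omega\subsetneq\bC^2\setminus B\subsetneq\bC^2$. Any two points of $\bC^2\setminus B$ are joined by a chain of complex lines avoiding $B$, so every bounded psh function on this domain is constant. By a theorem of Kusakabe \cite{Kus}, it is even an Oka manifold.
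\end{example}

Theorem B has no analogue for conservative maps, although Theorem A applies to them.

\begin{example}
Let $f(x,y)=(x^2+(\mu_1+\mu_2)x-\mu_1\mu_2y,\,x)$, where $|\mu_1|=|\mu_2|=1$ and the pair $(\mu_1,\mu_2)$ is Diophantine. By Siegel's theorem, the origin lies in an invariant component of the interior of $K^+$. As $f$ preserves volume, this component is bounded \cite{FM}. It is therefore contained in a ball, which is a pseudoconvex domain not containing $J^+$.
\end{example}

\begin{remark}
For every H\'enon map, $K^+$ is the intersection of its pseudoconvex neighbourhoods, but these do not form a neighbourhood basis. Indeed, the level sets of $G$ are unbounded, so there are points $a_n\to\infty$ with $G(a_n)=1/n$. By Theorem A, the open set $\bC^2\setminus\{a_n:n\geq1\}$ contains no pseudoconvex domain containing $K^+$. Since every component of a pseudoconvex open set is pseudoconvex and $K^+$ is connected \cite{BS2}, it contains no pseudoconvex neighbourhood of $K^+$ at all.
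\end{remark}

\end{document}
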